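\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Julia sets and bounded orbits]{Julia sets of automorphisms of $\C^{d}$ with bounded orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge3$ we construct volume preserving automorphisms of $\C^{d}$ all of whose orbits are bounded, but whose Julia set is not empty. Up to a factor $\C^{2}$, we determine all Julia sets that occur: they are the sets at which a pointwise bounded sequence of entire functions fails to be locally bounded. In particular the Julia set can be a real hyperplane or have positive measure. On $\C^{2}$ we obtain an automorphism with non-empty Julia set for which almost every orbit is bounded and no orbit escapes. The first construction combines Runge approximation with small divisors. The second is a conjugation scheme based on the approximation of symmetric Hamiltonian flows by automorphisms.
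\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic self-map of $\C^{d}$. A point belongs to the \emph{Fatou set} of $F$ if the iterates $\{F^{n}\}_{n\in\N}$ form a normal family near it, and to the \emph{Julia set} $J(F)$ otherwise. By Montel's theorem, $J(F)$ is empty if the orbit of every compact set is bounded. We ask whether it is enough to know this for points.

\begin{question}\label{q:main}
If every orbit of $F$ is bounded, must $J(F)$ be empty?
\end{question}

In one variable the answer is yes. Non-linear polynomials have orbits tending to infinity, and by \cite{Ere89} so do all transcendental entire functions. Hence only affine maps satisfy the hypothesis. The answer is also yes for polynomial automorphisms of $\C^{2}$. By \cite{FM89}, such a map is either conjugate to a composition of H\'enon maps, and then has escaping orbits, or its iterates have bounded degree, and then pointwise bounds imply locally uniform ones.

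For transcendental automorphisms, \cite{FS97} shows that a generic orbit of a generic volume preserving automorphism is unbounded. The closest positive result is in \cite{PVW08} and concerns convergence in place of boundedness: if all orbits starting near a fixed point converge to it, then the fixed point is attracting, so the convergence is locally uniform.

Question~\ref{q:main} also has a meaning in operator theory. By \cite{BD11}, the composition operator $f\mapsto f\circ F$ on the space of entire functions is power bounded, or equivalently mean ergodic, precisely when every compact set has a bounded orbit. So we are asking whether these properties can be tested on points.

By Baire's theorem, the Julia set of a counterexample is nowhere dense. More precisely, it belongs to the following class of sets, whose study goes back to \cite{Osg01}.

\begin{defn}
A set $S\subseteq\C^{m}$ is an \emph{Osgood set} if there is a pointwise bounded sequence $\{f_{n}\}_{n}$ of entire functions on $\C^{m}$ such that $S$ consists exactly of those points that have no neighbourhood on which $\{f_{n}\}_{n}$ is uniformly bounded.
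\end{defn}

\begin{rem}\label{rem:normal}
Suppose that the points with bounded orbit are dense in $\C^{d}$. Then $J(F)$ is the set of points near which the iterates are not uniformly bounded, for either of the usual notions of normality. Indeed, no subsequence of the iterates can diverge to infinity on an open set. Likewise, by Hurwitz's theorem, a limit map from a domain to $\mathbb{P}^{d}$ that takes one value in $\C^{d}$ takes all its values there. In particular, if all orbits are bounded, then $J(F)$ is the Osgood set of the sequence formed by the components of the iterates.
\end{rem}

Our main result answers Question~\ref{q:main} in the negative for all $d\ge3$. It shows that, up to a factor $\C^{2}$, the restriction in Remark~\ref{rem:normal} is the only one.

\begin{thm}\label{thm:main}
Let $m\ge1$ and let $S\subseteq\C^{m}$ be an Osgood set. There is an automorphism $F$ of $\C^{m+2}$ with Jacobian $1$ such that
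\begin{enumerate}
\item the closure of every orbit $\{F^{n}(x)\}_{n\in\Z}$ is a point or a real analytic circle on which $F$ acts as an irrational rotation,
\item $J(F)=S\times\C^{2}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:hyperplanes}
Let $d\ge3$ and let $C\subseteq\R$ be non-empty, closed and nowhere dense. There is an automorphism $F$ of $\C^{d}$ with Jacobian $1$ all of whose orbits are bounded and for which
\[
J(F)=\{x\in\C^{d}\mid\Re x_{1}\in C\}.
\]
\end{cor}

Thus the Julia set can be a single real hyperplane, and it can have positive measure. The composition operators of these maps are not mean ergodic.

The automorphisms in Theorem~\ref{thm:main} have the form
\begin{equation}\label{eq:form}
F(u,z,w)=\bigl(u,\ \lambda z,\ \overline{\lambda}(w+g(u,z))\bigr),\qquad(u,z,w)\in\C^{m}\times\C\times\C,
\end{equation}
where $g$ is entire and $\lambda\in S^{1}$ is any number that is not a root of unity and satisfies
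\begin{equation}\label{eq:liouville}
\liminf_{q\to\infty}|\lambda^{q}-1|^{1/q}=0.
\end{equation}
This condition is optimal for maps of the form (\ref{eq:form}), see Proposition~\ref{prop:sharp}. The use of lacunary series and small divisors to produce a regular cocycle with an irregular transfer function is classical, see \cite{GH55} and \cite{Fur61}. Here the transfer function is entire in $z$ for every value of $u$, which keeps all orbits bounded, and its irregularity lies only in the dependence on $u$.

In dimension two we do not settle Question~\ref{q:main}. We prove the following weaker statement.

\begin{thm}\label{thm:plane}
There is an automorphism $F$ of $\C^{2}$ with Jacobian $1$ such that
\begin{enumerate}
\item the iterates of $F$ are locally uniformly bounded on an open set of full measure,
\item $F^{q_{k}}\to\id$ locally uniformly on $\C^{2}$ for some sequence $q_{k}\to\infty$, so that no orbit tends to infinity,
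\item $J(F)$ is not empty.
\end{enumerate}
\end{thm}

The proof follows the conjugation method of \cite{AK70}. The conjugating maps come from Anders\'en--Lempert theory \cite{AL92}, applied within a Lie algebra of symmetric vector fields in the manner of \cite{Var01}. Holomorphic approximation was previously combined with the conjugation method in \cite{Ber22}.

\subsection*{Outline}

Section~\ref{sec:osgood} gives examples of Osgood sets and puts their defining sequences into a convenient form. In Section~\ref{sec:family} we construct the maps (\ref{eq:form}) and describe their orbits, and in Section~\ref{sec:julia} we identify their Julia sets. Section~\ref{sec:plane} contains the proof of Theorem~\ref{thm:plane}.

\subsection*{Conventions}

We write $\|\cdot\|$ for the Euclidean norm, $B_{r}$ for the closed ball of radius $r$ around the origin, and $\vol$ for Lebesgue measure. The Jacobian of a map is its complex Jacobian determinant.

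\section{Osgood sets}\label{sec:osgood}

We begin with the examples needed for Corollary~\ref{cor:hyperplanes}. They come from the usual application of Runge's theorem to thin strips.

\begin{lem}\label{lem:examples}
If $C\subseteq\R$ is non-empty, closed and nowhere dense, then $\{u\in\C^{m}\mid\Re u_{1}\in C\}$ is an Osgood set.
\end{lem}

\begin{proof}
It suffices to treat $m=1$. Let $\{c_{n}\}_{n}$ be a sequence in $C$ in which every point of some countable dense subset of $C$ occurs infinitely often. Inductively choose non-empty open intervals $I_{n}\subseteq(c_{n}-1/n,c_{n}+1/n)$ whose closures are disjoint from $C$ and from each other. This is possible because $C$ is closed and nowhere dense and the finitely many earlier intervals have positive distance from $c_{n}$. Let $t_{n}$ be the midpoint of $I_{n}$ and put
\[
A_{n}=\{u\mid|u|\le n,\ \Re u\notin I_{n}\},\qquad L_{n}=\{t_{n}+iy\mid|y|\le n\}.
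\]
The set $A_{n}\cup L_{n}$ is a union of at most three disjoint compact convex sets, so its complement is connected. By Runge's theorem there is a polynomial $f_{n}$ with $|f_{n}|\le1$ on $A_{n}$ and $|f_{n}|\ge n$ on $L_{n}$.

A real number lies in at most one $I_{n}$, so every $u\in\C$ lies in $A_{n}$ for all large $n$. Hence $\{f_{n}\}_{n}$ is pointwise bounded. A compact set disjoint from $\{\Re u\in C\}$ lies in $A_{n}$ for all large $n$, so the sequence is uniformly bounded on it. Finally, every open set that meets $\{\Re u\in C\}$ meets infinitely many $L_{n}$, so the sequence is unbounded on it.
\end{proof}

Next we replace pointwise boundedness by pointwise convergence to zero.

\begin{lem}\label{lem:normalise}
Let $S\subseteq\C^{m}$ be an Osgood set. There are entire functions $p_{k}$, $k\ge1$, on $\C^{m}$ such that
\begin{enumerate}
\item\label{it:pointwise} $p_{k}\to0$ pointwise on $\C^{m}$,
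\item\label{it:uniform} $p_{k}\to0$ locally uniformly on $\C^{m}\setminus S$,
\item\label{it:unbounded} $\{p_{k}\}_{k}$ is not uniformly bounded on any open set that meets $S$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S=\emptyset$, take $p_{k}=0$. Otherwise let $\{f_{n}\}_{n}$ be a sequence defining $S$. Fix a countable basis of the topology and let $\{U_{k}\}_{k}$ list those of its members that meet $S$, each infinitely often. Choose $n_{k}$ such that $\sup_{U_{k}}|f_{n_{k}}|\ge k^{2}$. Then the functions $p_{k}=f_{n_{k}}/k$ have all three properties.
\end{proof}

\section{The family of automorphisms}\label{sec:family}

In this section we define $F$ and prove Part~(1) of Theorem~\ref{thm:main}. Fix an Osgood set $S\subseteq\C^{m}$, functions $p_{k}$ as in Lemma~\ref{lem:normalise}, and a number $\lambda\in S^{1}$ that satisfies (\ref{eq:liouville}) and is not a root of unity. Such numbers form a dense $G_{\delta}$ subset of $S^{1}$.

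Let $M_{k}=\max\{1,\sup_{B_{k}}|p_{k}|\}$. By (\ref{eq:liouville}) there are integers $2\le q_{1}<q_{2}<\cdots$ with
\begin{equation}\label{eq:qk}
|\lambda^{q_{k}}-1|\le(2kM_{k})^{-q_{k}}.
\end{equation}
Consider the series
\[
h(u,z)=\sum_{k\ge1}p_{k}(u)^{q_{k}}z^{q_{k}-1},\qquad g_{n}(u,z)=\sum_{k\ge1}(\lambda^{nq_{k}}-1)\,p_{k}(u)^{q_{k}}z^{q_{k}-1}\quad(n\in\Z).
\]

\begin{lem}\label{lem:series}
The series have the following properties.
\begin{enumerate}
\item For every $u\in\C^{m}$, the function $h(u,\cdot)$ is entire and vanishes at $0$.
\item The function $h$ is holomorphic on $(\C^{m}\setminus S)\times\C$.
\item For every $n\in\Z$, the function $g_{n}$ is holomorphic on all of $\C^{m}\times\C$, and
\begin{equation}\label{eq:coboundary}
g_{n}(u,z)=\lambda^{n}h(u,\lambda^{n}z)-h(u,z).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\ge1$ and $|z|\le r$. If $|p_{k}(u)|\le1/(2r)$, then the $k$-th term of $h$ has modulus at most $2^{-q_{k}}$. For fixed $u$ this inequality holds for all large $k$ by Lemma~\ref{lem:normalise}, Part~(\ref{it:pointwise}). By Part~(\ref{it:uniform}), it holds for all large $k$ uniformly on each compact subset of $\C^{m}\setminus S$. This proves (1) and (2).

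We have $|\lambda^{nq}-1|\le|n|\,|\lambda^{q}-1|$. So by (\ref{eq:qk}), the $k$-th term of $g_{n}$ has modulus at most $|n|2^{-q_{k}}$ whenever $\|u\|\le k$ and $|z|\le k$. Hence the series for $g_{n}$ converges locally uniformly on $\C^{m}\times\C$. Identity (\ref{eq:coboundary}) holds term by term.
\end{proof}

Define $F$ by (\ref{eq:form}) with $g=g_{1}$. It is the composition of a shear and a linear map of determinant $1$, so it is an automorphism of $\C^{m+2}$ with Jacobian $1$.

\begin{prop}\label{prop:orbits}
For all $n\in\Z$ we have
\begin{equation}\label{eq:iterates}
F^{n}(u,z,w)=\bigl(u,\ \lambda^{n}z,\ \overline{\lambda}^{\,n}(w+g_{n}(u,z))\bigr).
\end{equation}
The points $(u,0,0)$ are fixed. The closure of any other orbit is a real analytic circle on which $F$ is conjugate to the rotation by $\lambda$.
\end{prop}

\begin{proof}
For $\tau\in S^{1}$ let $\Lambda_{\tau}(u,z,w)=(u,\tau z,\overline{\tau}w)$, and let
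\[
H(u,z,w)=(u,z,w+h(u,z)).
\]
The map $H$ is a bijection of $\C^{m+2}$, not necessarily continuous. By Lemma~\ref{lem:series} it restricts to a holomorphic automorphism of every plane $\{u\}\times\C^{2}$, fixing $(u,0,0)$. By (\ref{eq:coboundary}), the right hand side of (\ref{eq:iterates}) equals $H\circ\Lambda_{\lambda^{n}}\circ H^{-1}(u,z,w)$. The case $n=1$ gives $F=H\circ\Lambda_{\lambda}\circ H^{-1}$, and (\ref{eq:iterates}) follows.

Thus on each plane $\{u\}\times\C^{2}$ the map $F$ is holomorphically conjugate to $\Lambda_{\lambda}$. As $\lambda$ is not a root of unity, the orbit closures are as claimed.
\end{proof}

\section{The Julia set}\label{sec:julia}

We now show that the iterates fail to be normal exactly over $S$. The point is that a uniform bound on the functions $g_{n}$ yields a uniform bound on the functions $p_{k}$.

\begin{prop}\label{prop:julia}
$J(F)=S\times\C^{2}$.
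\end{prop}

\begin{proof}
By Lemma~\ref{lem:series}, the function $h$ is bounded on $K\times\{|z|\le r\}$ for every compact set $K\subseteq\C^{m}\setminus S$ and every $r>0$. So (\ref{eq:coboundary}) and (\ref{eq:iterates}) show that the iterates are locally uniformly bounded on $(\C^{m}\setminus S)\times\C^{2}$.

Conversely, let $u_{0}\in S$ and suppose that $(u_{0},z_{0},w_{0})$ lies in the Fatou set. Since the Fatou set is open, we may assume $r:=|z_{0}|>0$. By Remark~\ref{rem:normal} and (\ref{eq:iterates}), there are an open ball $U$ around $u_{0}$ and an open disc $D$ around $z_{0}$ such that $\{g_{n}\}_{n\ge0}$ is uniformly bounded on $U\times D$.

As $\lambda$ is not a root of unity, there is $N\in\N$ such that the discs $\lambda^{-j}D$, $0\le j\le N$, cover the circle $\{|z|=r\}$. From (\ref{eq:coboundary}) we get
\[
g_{n+j}(u,z)=g_{j}(u,z)+\lambda^{j}g_{n}(u,\lambda^{j}z).
\]
The entire functions $g_{0},\dots,g_{N}$ are bounded on $U\times\{|z|=r\}$. Hence there is a constant $A\ge1$ with
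\[
|z\,g_{n}(u,z)|\le A\qquad\text{for all }n\ge0,\ u\in U,\ |z|=r.
\]
Cauchy's estimate for the coefficient of $z^{q_{k}}$ in $zg_{n}(u,z)$ gives
\[
|\lambda^{nq_{k}}-1|\,|p_{k}(u)|^{q_{k}}\,r^{q_{k}}\le A\qquad\text{for all }n\ge0,\ k\ge1,\ u\in U.
\]
For each $k$, the number $\lambda^{q_{k}}$ is not a root of unity, so we can choose $n$ with $|\lambda^{nq_{k}}-1|\ge1$. Therefore $|p_{k}|\le A/r$ on $U$ for all $k$. This contradicts Lemma~\ref{lem:normalise}, Part~(\ref{it:unbounded}).
\end{proof}

Propositions~\ref{prop:orbits} and~\ref{prop:julia} prove Theorem~\ref{thm:main}. Corollary~\ref{cor:hyperplanes} follows by Lemma~\ref{lem:examples} with $m=d-2$. We end the section by showing that the assumptions on $\lambda$ cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $\lambda\in S^{1}$ be a root of unity or violate (\ref{eq:liouville}). If $F$ has the form (\ref{eq:form}) for some entire function $g$ and all orbits of $F$ are bounded, then $J(F)=\emptyset$.
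\end{prop}

\begin{proof}
If $\lambda^{q}=1$, then $F^{q}(u,z,w)=(u,z,w+G(u,z))$ for an entire function $G$. Boundedness of the orbits forces $G=0$, so $F$ has finite order.

Otherwise there is $c>0$ with $|\lambda^{q}-1|\ge c^{q}$ for all $q\ge1$. Write $g(u,z)=\sum_{q\ge1}a_{q}(u)z^{q-1}$. By Cauchy's estimates, the series
\[
\tilde{h}(u,z)=\sum_{q\ge1}\frac{a_{q}(u)}{\lambda^{q}-1}\,z^{q-1}
\]
converges locally uniformly on $\C^{m}\times\C$. The automorphism $(u,z,w)\mapsto(u,z,w+\tilde{h}(u,z))$ then conjugates the unitary map $\Lambda_{\lambda}$ to $F$.
\end{proof}

\section{Dimension two}\label{sec:plane}

On $\C^{2}$ there is no room for a separate parameter $u$. Its role is taken by the product $zw$, which is invariant under the rotations
\[
R_{\theta}(z,w)=(e^{2\pi i\theta}z,\ e^{-2\pi i\theta}w),\qquad\theta\in\R.
\]
The open set $W=\{(z,w)\mid\Im(zw)\ne0\}$ has full measure. It is exhausted by the interiors of the rotation invariant compact sets
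\[
K(r,\eta)=\{(z,w)\in B_{r}\mid|\Im(zw)|\ge\eta\},\qquad r,\eta>0.
\]

We use the following standard approximation result, which underlies Anders\'en--Lempert theory; see \cite[Section~4.8]{For17}.

\begin{thm}\label{thm:flows}
Let $V_{1},\dots,V_{l}$ be complete holomorphic vector fields on $\C^{d}$ and let $V$ belong to the Lie algebra they generate. Suppose the flow $\varphi_{s}$ of $V$ exists on a compact set $K$ for $0\le s\le T$. Then $\varphi_{T}$ is a uniform limit on $K$ of finite compositions of flow maps of $V_{1},\dots,V_{l}$.
\end{thm}

The next lemma provides the conjugating maps. They almost fix a given large part of $W$ and stretch one small circle orbit outside $W$.

\begin{lem}\label{lem:conjugacy}
Let $q\ge2$ be an integer and let $r,\eta,t,\varepsilon,M>0$. Put $p=(t,t)$ and $p'=R_{1/(2q)}(p)$. There is an automorphism $\psi$ of $\C^{2}$ with Jacobian $1$ that commutes with $R_{1/q}$ and satisfies
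\[
\|\psi-\id\|<\varepsilon\ \text{ on }K(r,\eta)\cup\{p\},\qquad\|\psi(p')\|>M.
\]
\end{lem}

\begin{proof}
For a polynomial $P$ on $\C^{2}$ let $X_{P}=P_{w}\partial_{z}-P_{z}\partial_{w}$ be its Hamiltonian vector field. We have $[X_{P},X_{Q}]=X_{X_{P}(Q)}$. Let $c$ be a polynomial in one variable with $c(t^{2})=1$, to be chosen below, and put
\[
a(u)=(u-t^{2})\,c(u),\qquad P(z,w)=a(zw)\,(t^{q}-z^{q}).
\]
Let $\varphi_{s}$ be the flow of $X_{P}$.

Since $a(t^{2})=0$ and $a'(t^{2})=1$, along the curve $\Gamma=\{zw=t^{2}\}$ we have
\[
X_{P}=(t^{q}-z^{q})(z\partial_{z}-w\partial_{w}).
\]
So $\Gamma$ is invariant, the flow on $\Gamma$ does not depend on $c$, and $p$ is a fixed point. Along the trajectory of $p'$, the function $y=-z^{q}$ solves $\dot{y}=qy(t^{q}+y)$ with $y(0)=t^{q}>0$, so it increases to $+\infty$. Hence there is $T>0$, independent of $c$, such that $\varphi_{s}(p')$ exists for $0\le s\le T$ and $\|\varphi_{T}(p')\|>M$.

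Let $E=\{u\in\C\mid|u|\le(r+1)^{2},\ |\Im u|\ge\eta/2\}$. The compact set $E\cup\{t^{2}\}$ has connected complement and $t^{2}\notin E$. By Runge's theorem we can choose $c$ arbitrarily small on $E$ with $c(t^{2})=1$. Then $P$ is arbitrarily small on $K(r+1,\eta/2)$. By Cauchy's estimates, $X_{P}$ is arbitrarily small on a fixed neighbourhood of $K(r,\eta)$. We may therefore assume that $\varphi_{s}$ exists on $K(r,\eta)$ for $0\le s\le T$ and that $\|\varphi_{T}-\id\|<\varepsilon$ there.

Let $A$ be a polynomial with $A'=-a/q$. Then $X_{A(zw)}(z^{q})=-a(zw)z^{q}$, and so
\[
X_{P}=X_{t^{q}a(zw)}+\bigl[X_{A(zw)},X_{z^{q}}\bigr].
\]
For any polynomial $b$, the flow of $X_{b(zw)}$ is
\[
(z,w)\mapsto\bigl(ze^{sb'(zw)},\,we^{-sb'(zw)}\bigr),
\]
and the flow of $X_{z^{q}}$ is $(z,w)\mapsto(z,w-sqz^{q-1})$. These flows are complete, have Jacobian $1$ and commute with $R_{1/q}$. By Theorem~\ref{thm:flows}, their compositions approximate $\varphi_{T}$ uniformly on $K(r,\eta)\cup\{p,p'\}$. Any sufficiently close approximation $\psi$ has the required properties.
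\end{proof}

Note that $\psi$ fixes the origin, because the origin is the only fixed point of $R_{1/q}$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We construct automorphisms $H_{k}$ with Jacobian $1$ that fix the origin, and fractions $\alpha_{k}=a_{k}/q_{k}$ in lowest terms. We then set
\[
F_{k}=H_{k}\circ R_{\alpha_{k}}\circ H_{k}^{-1}.
\]
Start with $H_{0}=\id$, $\alpha_{0}=1/2$ and $r_{0}=\eta_{0}=\varepsilon_{0}=1$. For $k\ge1$ we make three choices in turn.

\emph{The compact sets.} The set $H_{k-1}(W)$ has full measure. So there is a compact set $C_{k}\subseteq W$ with
\begin{equation}\label{eq:measure}
\vol\bigl(B_{k}\setminus H_{k-1}(C_{k})\bigr)<2^{-k}.
\end{equation}
Choose $r_{k}\ge r_{k-1}+1$ and $\eta_{k}\le\eta_{k-1}/2$ such that $C_{k}$ lies in the interior of $K_{k}=K(r_{k},\eta_{k})$. Then choose $0<\varepsilon_{k}\le\varepsilon_{k-1}/2$ such that for every continuous map $G\colon K_{k}\to\C^{2}$,
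\begin{equation}\label{eq:cover}
\sup_{K_{k}}\|G-H_{k-1}\|\le2\varepsilon_{k}\quad\Longrightarrow\quad H_{k-1}(C_{k})\subseteq G(K_{k}).
\end{equation}
To see that this is possible, take $\delta>0$ with $C_{k}+B_{\delta}\subseteq K_{k}$. For small $\varepsilon_{k}$, the map $\tilde{G}=H_{k-1}^{-1}\circ G$ is within $\delta$ of the identity on $K_{k}$. For $y\in C_{k}$, the map $x\mapsto y+x-\tilde{G}(x)$ then sends $y+B_{\delta}$ to itself, and a fixed point given by Brouwer's theorem solves $\tilde{G}(x)=y$.

\emph{The conjugacy.} Since $H_{k-1}$ fixes the origin, there is $t_{k}>0$ such that $y_{k}=(t_{k},t_{k})$ satisfies $\|H_{k-1}(y_{k})\|<1/k$. Let $y_{k}'=R_{1/(2q_{k-1})}(y_{k})$. The map $H_{k-1}$ is continuous and proper. So Lemma~\ref{lem:conjugacy} gives an automorphism $\psi_{k}$ with Jacobian $1$, commuting with $R_{1/q_{k-1}}$, such that $H_{k}=H_{k-1}\circ\psi_{k}$ satisfies
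\begin{equation}\label{eq:Hk}
\sup_{K_{k}}\|H_{k}-H_{k-1}\|<\varepsilon_{k},\qquad\|H_{k}(y_{k})\|<1/k,\qquad\|H_{k}(y_{k}')\|>k.
\end{equation}

\emph{The angle.} For an integer $l\ge1$ let $q_{k}=2lq_{k-1}^{2}$ and
\[
\alpha_{k}=\alpha_{k-1}+\frac{1}{q_{k}}=\frac{2lq_{k-1}a_{k-1}+1}{2lq_{k-1}^{2}}.
\]
This fraction is in lowest terms. Since $\psi_{k}$ commutes with $R_{\alpha_{k-1}}$, we have $F_{k-1}=H_{k}\circ R_{\alpha_{k-1}}\circ H_{k}^{-1}$. Hence we can choose $l$ so large that
\begin{equation}\label{eq:close}
\sup_{B_{k}}\|F_{k}^{n}-F_{k-1}^{n}\|<2^{-k}\qquad\text{for }|n|\le q_{k-1}.
\end{equation}

This completes the induction. By (\ref{eq:close}), both $F_{k}$ and $F_{k}^{-1}$ converge locally uniformly on $\C^{2}$. So $F=\lim F_{k}$ is an automorphism with Jacobian $1$, and
\begin{equation}\label{eq:limit}
\sup_{B_{k}}\|F^{n}-F_{k}^{n}\|\le2^{-k}\qquad\text{for }|n|\le q_{k}.
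\end{equation}
As $F_{k}^{q_{k}}=\id$, this proves Part~(2).

The angles $\alpha_{k}$ converge to some $\alpha\in\R$. By (\ref{eq:Hk}), the maps $H_{k}$ converge locally uniformly on $W$ to a holomorphic map $H\colon W\to\C^{2}$. It has Jacobian $1$, so it is open. Passing to the limit in $F_{k}\circ H_{k}=H_{k}\circ R_{\alpha_{k}}$ gives $F\circ H=H\circ R_{\alpha}$ on $W$. Hence each compact set $H(K_{k})$ is invariant under $F$, and the iterates are locally uniformly bounded on the open set $H(W)$. Moreover $\|H-H_{k-1}\|\le2\varepsilon_{k}$ on $K_{k}$, so (\ref{eq:measure}) and (\ref{eq:cover}) give
\[
\vol\bigl(B_{k}\setminus H(W)\bigr)<2^{-k}\qquad\text{for all }k.
\]
Thus $H(W)$ has full measure, which proves Part~(1).

Finally, $2q_{k-1}$ divides $q_{k}$, and $a_{k}$ is prime to $q_{k}$. So there is $n_{k}\in\{1,\dots,q_{k}\}$ with $n_{k}\alpha_{k}\equiv1/(2q_{k-1})$ modulo $1$. Let $x_{k}=H_{k}(y_{k})$. Then $F_{k}^{n_{k}}(x_{k})=H_{k}(y_{k}')$, and (\ref{eq:Hk}) and (\ref{eq:limit}) yield
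\[
\|x_{k}\|<1/k,\qquad\|F^{n_{k}}(x_{k})\|>k-1.
\]
So the iterates are unbounded on every neighbourhood of the origin. By Part~(1) and Remark~\ref{rem:normal}, the origin lies in $J(F)$. This proves Part~(3).
\end{proof}

\end{document}
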